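\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{H^1_0(\Omega)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\io}{\int_\Omega}

\begin{document}

\title{A short existence proof for quasilinear problems\\
with quadratic growth in the gradient\\
and a noncoercive zeroth order term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of B.~Hamour and F.~Murat on the problem
\[
u\in\Ho,\qquad
-\dv(A(x)Du)=H(x,u,Du)+f(x)+a_0(x)\,u\quad\text{in }\mathcal D'(\Omega),
\]
where $H$ grows quadratically in $Du$, $f\in L^{N/2}(\Omega)$ and
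$0\le a_0\in L^q(\Omega)$ with $q>N/2$. The theorem states that for small
$f$ and $a_0$ there is a solution for which $e^{\delta_0|u|}-1$ lies in an
explicit ball of $\Ho$. We obtain it under the same smallness conditions and
with the same constants. One linear subsolution inequality gives both the
estimate and the compactness of the approximate solutions. The smallness
conditions serve only to show that a scalar cut-off factor tends to one.
\end{abstract}

\section{Introduction}

We are concerned here with the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
u\in\Ho,\\[1mm]
-\dv(A(x)Du)=H(x,u,Du)+f(x)+a_0(x)\,u\quad\text{in }\mathcal D'(\Omega),
\end{cases}
\end{equation}
on a bounded open set $\Omega\subset\R^N$, $N\ge3$. The matrix $A$ is bounded
and coercive, $H(x,s,\xi)\sign(s)$ lies between $-c_0A(x)\xi\xi$ and
$\gamma A(x)\xi\xi$, the source $f$ is in $L^{N/2}(\Omega)$, and the
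coefficient $a_0\in L^q(\Omega)$, $q>N/2$, is nonnegative. B.~Hamour and
F.~Murat proved in \cite{HM} that, under two explicit smallness conditions on
$f$ and $a_0$, this problem has a solution such that
\[
\Big\|\frac{e^{\delta_0|u|}-1}{\delta_0}\Big\|_{\Ho}\le Z_{\delta_0},
\]
where $\delta_0\ge\gamma$ and $Z_{\delta_0}$ are computed from the data. Our
purpose is to give a simpler proof of this result.

\medskip
We first recall some earlier work, according to the sign of $a_0$.

When $a_0$ is bounded above by a negative constant and $f\in L^q(\Omega)$,
bounded solutions were obtained by L.~Boccardo, F.~Murat and J.-P.~Puel (see
for instance \cite{BMP}). When $a_0=0$ and $f$ is small in $L^{N/2}(\Omega)$,
solutions with $e^{\delta|u|}-1\in\Ho$ were obtained by V.~Ferone and
F.~Murat in \cite{FM1}, and in \cite{FM2} for Leray--Lions operators.

When $a_0\ge0$, existence and multiplicity of bounded solutions of model
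problems with $f\in L^q(\Omega)$ were studied by L.~Jeanjean and B.~Sirakov
in \cite{JS}, and by D.~Arcoya, C.~De~Coster, L.~Jeanjean and K.~Tanaka in
\cite{ADJT}. For a general $H$ and $f\in L^{N/2}(\Omega)$, the only proof
known to us is that of \cite{HM}. It passes to the equation satisfied by
$w=\delta_0^{-1}(e^{\delta_0|u|}-1)\sign(u)$. This requires an equivalence
theorem, deduced from \cite{FM1}, and a convergence lemma for the new
nonlinearity, which is not a Carath\'eodory function. Approximate solutions
are then built from an auxiliary semilinear problem, which has its own
compactness lemma. Their strong convergence is proved by treating tails and
truncations separately, with the method of A.~Bensoussan, L.~Boccardo and
F.~Murat \cite{BBM}.

\medskip
Our proof stays with the equation for $u$ and needs none of these steps. It
rests on two observations.

First, one can impose the estimate instead of looking for an invariant ball.
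We multiply $f+a_0u$ by a number $\tau_n\in(0,1]$, depending on $u$, which
keeps the right-hand side of the energy inequality below the desired value.
The approximate problem is then solvable for data of any size, and the
smallness conditions imply that $\tau_n\to1$.

Second, there is an increasing function $B$ such that $B(u_n)$ and $B(-u_n)$
are subsolutions of \emph{linear} equations, where $u_n$ is the approximate
solution. Testing with $B(\pm u_n)^+$ gives the energy inequality. Testing
with $(B(\pm u_n)-B(\pm u))^+$, where $u$ is the weak limit, gives the strong
convergence.

Both observations adapt known ideas. The factor $\tau_n$ is a variant of the
radial retraction by which the Leray--Schauder theorem is deduced from
Schauder's (see \cite[Theorem~11.3]{GT}). The removal of the quadratic term by
a one-sided exponential weight is the cancellation technique of A.~Porretta
and S.~Segura de Le\'on \cite{Po,Se,PS}. The argument closest to ours is that
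of A.~Ferone, A.~Mercaldo and S.~Segura de Le\'on \cite[Lemmas~2.1
and~3.2]{FMS}, who combine this technique with the test function $u_n-u$ for a
sequence which is bounded in $L^\infty(\Omega)$. The one-sided strong
convergence of subsolutions is also a known phenomenon, studied for varying
operators by M.~Briane, G.~Mokobodzki and F.~Murat in \cite{BMM}. The points
specific to the present proof are the choice of $\tau_n$, and the use of $B$,
with its two different exponential rates, to obtain compactness with neither a
uniform bound nor a study of the truncations of $u_n$.

\medskip
The theorem is stated in Section~\ref{s2}. Section~\ref{s3} contains the
subsolution inequality, Section~\ref{s4} the approximate problem, and
Section~\ref{s5} the passage to the limit. Two elementary computations on the
constants, which are in substance those of \cite{HM}, are carried out in the
Appendix. No result of the papers quoted above is used in the proof.

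\section{Main result}\label{s2}

Let $\Omega$ be any bounded open subset of $\R^N$, $N\ge3$. We write
$A(x)\xi\eta$ for the scalar product of $A(x)\xi$ and $\eta$, and we set
$\sign(0)=0$. The matrix $A$, which need not be symmetric, satisfies for some
$\alpha>0$
\begin{equation}\label{hA}
A\in L^\infty(\Omega)^{N\times N},\qquad A(x)\xi\xi\ge\alpha|\xi|^2,
\end{equation}
and $H:\Omega\times\R\times\R^N\to\R$ is a Carath\'eodory function such that,
for some $\gamma>0$ and $c_0\ge0$,
\begin{equation}\label{hH}
-c_0\,A(x)\xi\xi\le H(x,s,\xi)\sign(s)\le\gamma\,A(x)\xi\xi.
\end{equation}
These inequalities hold for a.e.\ $x$ and all $s$ and $\xi$. By continuity in
$s$, (\ref{hH}) implies
\begin{equation}\label{absH}
|H(x,s,\xi)|\le(c_0+\gamma)\,A(x)\xi\xi\quad\text{for every $s$, including }s=0.
\end{equation}
The data satisfy
\begin{equation}\label{hdata}
\begin{cases}
f\in L^{N/2}(\Omega),\quad f\ne0,\qquad
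a_0\in L^q(\Omega),\quad a_0\ge0,\quad a_0\ne0,\\[1mm]
q>\frac N2,\quad\text{and}\quad q<\frac{2N}{6-N}\ \text{ if }3\le N\le6.
\end{cases}
\end{equation}

We denote by $\|\cdot\|_p$ the norm of $L^p(\Omega)$. The norm of $\Ho$ is
$\|D\varphi\|_2$, and $H^{-1}(\Omega)$ has the dual norm. Let
$2^*=2N/(N-2)$, and let $C_N$ be the best constant in
$\|\varphi\|_{2^*}\le C_N\|D\varphi\|_2$. The conditions on $q$ mean that
\[
\theta=\frac{2^*}{q'}-2\in(0,1),\qquad\text{where }\frac1q+\frac1{q'}=1.
\]
Let $C(\theta)$ be any constant such that
\begin{equation}\label{Ctheta}
(1+t)\log(1+t)-t\le C(\theta)\,t^{1+\theta}\qquad\forall t\ge0.
\end{equation}
Such constants exist, since the quotient of the left-hand side by
$t^{1+\theta}$ is continuous on $(0,\infty)$ and tends to zero at both ends.
The constant used in \cite{HM} is one of them. We set
\begin{gather*}
L_\delta=\alpha-C_N^2\|a_0\|_{N/2}-\delta\,C_N^2\|f\|_{N/2},\qquad
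\delta_1=\frac{\alpha-C_N^2\|a_0\|_{N/2}}{C_N^2\|f\|_{N/2}},\\
G=\delta_1^\theta\,C(\theta),\qquad M=G\,C_N^{2+\theta}\|a_0\|_q .
\end{gather*}
The two smallness conditions of \cite{HM} then read
\begin{equation}\label{S1}
L_\gamma>0,
\end{equation}
which is the same as $\delta_1>\gamma$, and
\begin{equation}\label{S2}
\|f\|_{H^{-1}(\Omega)}\le\frac{\theta}{1+\theta}\,
\frac{L_\gamma^{(1+\theta)/\theta}}{((1+\theta)M)^{1/\theta}}.
\end{equation}
For $\gamma\le\delta\le\delta_1$ and $X\ge0$, define
\begin{equation}\label{Phi}
\Phi_\delta(X)=MX^{1+\theta}-L_\delta X+\|f\|_{H^{-1}(\Omega)},\qquad
Z_\delta=\Big(\frac{L_\delta}{(1+\theta)M}\Big)^{1/\theta}.
\end{equation}
As in \cite{HM}, $\delta_0$ is the unique number in $[\gamma,\delta_1)$ such
that $\Phi_{\delta_0}(Z_{\delta_0})=0$ (see Lemma~\ref{lconst}).

\begin{theorem}[{\cite[Theorem~2.1]{HM}}]\label{main}
Under hypotheses \eqref{hA}, \eqref{hH}, \eqref{hdata}, \eqref{S1} and
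\eqref{S2}, problem \eqref{P} has a solution $u$ such that
$e^{\delta_0|u|}-1\in\Ho$ and
\[
\|e^{\delta_0|u|}Du\|_2=\Big\|\frac{e^{\delta_0|u|}-1}{\delta_0}\Big\|_{\Ho}
\le Z_{\delta_0}.
\]
\end{theorem}

From now on these hypotheses are in force, and we write $\delta=\delta_0$ and
$Z=Z_{\delta_0}$.

\begin{remark}
The only properties of $\delta$ and $Z$ that we use are
$\gamma\le\delta\le\delta_1$, $Z>0$ and $\Phi_\delta(Z)\le0$. The proof
therefore gives the same conclusion for every such pair, for example for
$\gamma\le\delta<\delta_0$ with $Z$ the smaller zero of $\Phi_\delta$.
\end{remark}

\begin{remark}\label{tools}
Apart from the Lax--Milgram, Sobolev and Rellich theorems, we use three
textbook facts.
\begin{itemize}
\item[(a)] Schauder's theorem: a continuous map of a Banach space into itself
whose range is relatively compact has a fixed point.
\item[(b)] The chain rule: if $v\in\Ho$ and $\rho$ is Lipschitz and piecewise
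$C^1$ with $\rho(0)=0$, then $\rho(v)\in\Ho$ and $D\rho(v)=\rho'(v)Dv$.
Moreover $Dv=0$ a.e.\ on each level set of $v$.
\item[(c)] A sequence which is bounded in $L^p(\Omega)$, $1<p<\infty$, and
converges a.e.\ converges weakly in $L^p(\Omega)$ and strongly in
$L^r(\Omega)$, $1\le r<p$, to the same limit.
\end{itemize}
The exponent conjugate to $N/2$ is $2^*/2$, which is less than $2^*$. Hence
$L^{N/2}(\Omega)$ is compactly embedded in $H^{-1}(\Omega)$.
\end{remark}

\section{A subsolution result}\label{s3}

We introduce the functions
\[
\beta(s)=\int_0^se^{\delta|t|}\,dt,\qquad
b(s)=\begin{cases}e^{\delta s}&\text{if }s\ge0,\\ e^{c_0s}&\text{if }s\le0,\end{cases}
\qquad B(s)=\int_0^sb(t)\,dt.
\]
The function $b$ is continuous and nondecreasing, $B=\beta$ on $[0,\infty)$,
and
\begin{equation}\label{bbeta}
0<b(s)\le e^{\delta|s|}=1+\delta|\beta(s)|.
\end{equation}
We also write $T_k(s)=\max\{-k,\min\{s,k\}\}$.

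\begin{lemma}\label{lsub}
Let $v\in\Ho\cap L^\infty(\Omega)$ and $E,F\in L^{N/2}(\Omega)$ satisfy
$-\dv(ADv)=E+F$ and
\begin{equation}\label{hE}
-c_0\,ADvDv\le E\sign(v)\le\delta\,ADvDv\ \text{ a.e.},\qquad
E=0\ \text{ a.e.\ on }\{v=0\}.
\end{equation}
Then
\begin{equation}\label{sub}
\io A\,DB(v)\,D\varphi\le\io F\,b(v)\,\varphi\qquad
\forall\varphi\in\Ho,\ \varphi\ge0,
\end{equation}
and the same inequality holds with $(-v,-F)$ in place of $(v,F)$. Moreover
\begin{equation}\label{energy}
\alpha\|D\beta(v)\|_2^2\le\io F\,e^{\delta|v|}\beta(v).
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi$ is bounded, then $b(v)\varphi\in\Ho$. Using it as test function
we get
\[
\io A\,DB(v)\,D\varphi
=\io F\,b(v)\,\varphi+\io\big(E\,b(v)-b'(v)\,ADvDv\big)\varphi .
\]
By (\ref{hE}), we have $E\le\delta ADvDv$ on $\{v>0\}$ and $E\le c_0ADvDv$ on
$\{v<0\}$, while $E$ and $Dv$ vanish on $\{v=0\}$. The last integrand is
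therefore nonpositive. This proves (\ref{sub}) for bounded $\varphi$. In
general, apply it to $T_k(\varphi)$ and let $k\to\infty$. The hypotheses are
unchanged when $(v,E,F)$ is replaced by $(-v,-E,-F)$, which gives the second
assertion.

Let $w=\beta(v)$, so that $w^+=B(v)^+$ and $w^-=B(-v)^+$. Taking
$\varphi=w^+$ in the inequality for $v$, and $\varphi=w^-$ in the one for
$-v$, we obtain
\[
\io A\,Dw^+Dw^+\le\io F\,e^{\delta|v|}w^+,\qquad
\io A\,Dw^-Dw^-\le-\io F\,e^{\delta|v|}w^-.
\]
Adding these and using (\ref{hA}) gives (\ref{energy}).
\end{proof}

\section{Solution of an approximate problem}\label{s4}

For $n\ge1$, let $h_n(s)=\min\{1,(n+1-|s|)^+\}$. For $v\in\Ho$, we define the
two functions
\[
E_n(v)=h_n(v)\,T_n(H(x,v,Dv)),\qquad F_n(v)=h_n(v)\,(f+a_0v),
\]
and the two numbers
\[
J_n(v)=\io F_n(v)\,e^{\delta|v|}\beta(v),\qquad
\tau_n(v)=\frac{\alpha Z^2}{\max\{\alpha Z^2,\,J_n(v)\}}\in(0,1].
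\]

\begin{lemma}\label{lapp}
For every $n$ there exists $u_n\in\Ho\cap L^\infty(\Omega)$ such that
\begin{equation}\label{Pn}
-\dv(ADu_n)=E_n(u_n)+\tau_n(u_n)\,F_n(u_n).
\end{equation}
The functions $v=u_n$, $E=E_n(u_n)$ and $F=\tau_n(u_n)F_n(u_n)$ satisfy the
hypotheses of Lemma~\ref{lsub}, and
\begin{equation}\label{bound}
\|D\beta(u_n)\|_2\le Z.
\end{equation}
\end{lemma}

\begin{proof}
Since $h_n$ vanishes outside $[-n-1,n+1]$, the functions $E_n(v)$, $F_n(v)$
and $F_n(v)e^{\delta|v|}\beta(v)$ are all dominated by $c_n(1+|f|+a_0)$, with
$c_n$ independent of $v$. By dominated convergence along subsequences, the map
$v\mapsto E_n(v)+\tau_n(v)F_n(v)$ is continuous from $\Ho$ into
$L^{N/2}(\Omega)$, and its range is bounded. Compose it with the inverse of
$-\dv(AD\,\cdot\,)$, which is compact from $L^{N/2}(\Omega)$ into $\Ho$.
Schauder's theorem then gives a solution $u_n$ of (\ref{Pn}).

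The right-hand side of (\ref{Pn}) vanishes on $\{|u_n|>n+1\}$, so the test
function $u_n-T_{n+1}(u_n)$ shows that $|u_n|\le n+1$. The function $E_n(u_n)$
is the product of $H(x,u_n,Du_n)$ by a function with values in $[0,1]$. Hence
(\ref{hE}) follows from (\ref{hH}), (\ref{absH}) and $\delta\ge\gamma$.
Finally, (\ref{energy}) and the definition of $\tau_n$ give
\[
\alpha\|D\beta(u_n)\|_2^2\le\tau_n(u_n)\,J_n(u_n)\le\alpha Z^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s5}

Set $w_n=\beta(u_n)$ and $f_n=\tau_n(u_n)F_n(u_n)$. By (\ref{bound}), for a
subsequence,
\[
w_n\rightharpoonup w\ \text{ weakly in $\Ho$ and a.e.},\qquad\|Dw\|_2\le Z.
\]
Let $u=\beta^{-1}(w)$, so that $u_n\to u$ a.e. By (\ref{bbeta}), the $C^1$
functions $\beta^{-1}$ and $B\circ\beta^{-1}$ are $1$-Lipschitz. Hence $u$ and
$B(u)$ belong to $\Ho$, the sequence $B(u_n)$ is bounded in $\Ho$, and
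\[
Du=e^{-\delta|u|}Dw,\qquad DB(u)=b(u)\,Du.
\]
Since $e^{\delta|u|}-1=\delta|w|$, the function $u$ has the regularity and
satisfies the estimate stated in Theorem~\ref{main}. It remains to prove that
it solves (\ref{P}).

\medskip\noindent\textbf{First step.}
We show that
\begin{equation}\label{fn}
f_n\to f+a_0u\quad\text{strongly in }L^{N/2}(\Omega).
\end{equation}
The sequence $e^{\delta|u_n|}=1+\delta|w_n|$ is bounded in $L^{2^*}(\Omega)$.
Thus $u_n$ is bounded, and therefore converges to $u$, in every $L^r(\Omega)$
with $r<\infty$. Since $q>N/2$ and $h_n(u_n)\to1$ boundedly a.e., it follows
that $F_n(u_n)\to f+a_0u$ strongly in $L^{N/2}(\Omega)$. The sequence
$e^{\delta|u_n|}w_n$ is bounded in $L^{2^*/2}(\Omega)$ and converges a.e., so
it converges weakly in that space. Therefore
\[
J_n(u_n)\to\io(f+a_0u)\,e^{\delta|u|}\beta(u).
\]
By Lemma~\ref{lJ}, this limit is at most $\alpha Z^2$. Hence
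$\tau_n(u_n)\to1$, and (\ref{fn}) follows.

\medskip\noindent\textbf{Second step.}
We show that $u_n\to u$ strongly in $\Ho$. The sequence
\[
\varphi_n=\big(B(u_n)-B(u)\big)^+
\]
is bounded in $\Ho$ and tends to zero a.e., so it tends to zero weakly in
$\Ho$. By (\ref{bbeta}), $b(u_n)\varphi_n$ is bounded in $L^{2^*/2}(\Omega)$,
and so it tends to zero weakly in that space. Using (\ref{sub}) and then
(\ref{fn}), we get
\begin{equation}\label{phin}
\alpha\|D\varphi_n\|_2^2\le\io A\,D\big(B(u_n)-B(u)\big)D\varphi_n
\le\io f_n\,b(u_n)\,\varphi_n-\io A\,DB(u)\,D\varphi_n\to0.
\end{equation}

On the set $\{u_n>u\}$ we have $D\varphi_n=b(u_n)Du_n-b(u)Du$, that is
\[
D(u_n-u)=\frac{D\varphi_n}{b(u_n)}-\varepsilon_n\,Du,\qquad\text{where}\quad
\varepsilon_n=\Big(1-\frac{b(u)}{b(u_n)}\Big)^+ .
\]
Fix $k>0$. At the points of this set where $u_n\ge-k$, we have
$1/b(u_n)\le e^{c_0k}$. At the other points $u<u_n<-k$, so that
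$|Du_n|\le e^{-\delta k}|Dw_n|$ and $|Du|\le e^{-\delta k}|Dw|$. Thus, a.e.\
in $\Omega$,
\[
|D(u_n-u)^+|\le e^{c_0k}|D\varphi_n|+\varepsilon_n|Du|
+e^{-\delta k}\big(|Dw_n|+|Dw|\big).
\]
The first term tends to zero in $L^2(\Omega)$ by (\ref{phin}). So does the
second, because $0\le\varepsilon_n\le1$ and $\varepsilon_n\to0$ a.e. Hence
\[
\limsup_{n\to\infty}\|D(u_n-u)^+\|_2\le2Ze^{-\delta k}.
\]
Since $k$ is arbitrary, $(u_n-u)^+\to0$ strongly in $\Ho$. By
Lemma~\ref{lsub}, the same argument applies to $(-u_n,-u,-f_n)$, and it gives
$(u_n-u)^-\to0$ strongly in $\Ho$.

\medskip\noindent\textbf{End of the proof.}
For a further subsequence, $Du_n\to Du$ a.e.\ and $|Du_n|$ is dominated by a
function of $L^2(\Omega)$. By (\ref{absH}) and dominated convergence,
$E_n(u_n)\to H(x,u,Du)$ in $L^1(\Omega)$. Together with (\ref{fn}), this
allows us to pass to the limit in (\ref{Pn}) in $\mathcal D'(\Omega)$. Thus
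$u$ solves (\ref{P}). \qed

\section{Appendix}

\subsection{An estimate for the zeroth order terms}

\begin{lemma}\label{lJ}
If $w\in\Ho$, $\|Dw\|_2\le Z$ and $u=\beta^{-1}(w)$, then
\[
\io(f+a_0u)\,e^{\delta|u|}\beta(u)\le\alpha Z^2 .
\]
\end{lemma}

\begin{proof}
We have $e^{\delta|u|}=1+\delta|w|$. By (\ref{Ctheta}) with $t=\delta|w|$, and
since $\delta\le\delta_1$,
\[
|u|\,e^{\delta|u|}=\frac1\delta\,(1+\delta|w|)\log(1+\delta|w|)
\le|w|+G|w|^{1+\theta}.
\]
The integrand is therefore at most
$fw+(\delta|f|+a_0)\,w^2+G\,a_0|w|^{2+\theta}$. We apply H\"older's
inequality, with $\frac2N+\frac2{2^*}=1$ and
$\frac1q+\frac{2+\theta}{2^*}=1$, and then Sobolev's inequality. The integral
is thus at most
\[
\|f\|_{H^{-1}(\Omega)}Z+C_N^2\big(\delta\|f\|_{N/2}+\|a_0\|_{N/2}\big)Z^2
+MZ^{2+\theta}=\alpha Z^2+Z\,\Phi_\delta(Z)\le\alpha Z^2.\qedhere
\]
\end{proof}

\subsection{The constants $\delta_0$ and $Z_{\delta_0}$}

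In this subsection $\delta$ is again a variable.

\begin{lemma}\label{lconst}
There is a unique $\delta_0\in[\gamma,\delta_1)$ such that
$\Phi_{\delta_0}(Z_{\delta_0})=0$, and $Z_{\delta_0}>0$.
\end{lemma}

\begin{proof}
By (\ref{S1}), $\gamma<\delta_1$. On $[\gamma,\delta_1]$ the function
$L_\delta$ decreases strictly to $L_{\delta_1}=0$, and (\ref{Phi}) gives
\[
\Phi_\delta(Z_\delta)=\|f\|_{H^{-1}(\Omega)}-\frac{\theta}{1+\theta}\,
\frac{L_\delta^{(1+\theta)/\theta}}{((1+\theta)M)^{1/\theta}}.
\]
This is a continuous, strictly increasing function of $\delta$. It is
nonpositive at $\gamma$ by (\ref{S2}), and positive at $\delta_1$ since
$f\ne0$. It therefore has exactly one zero $\delta_0\in[\gamma,\delta_1)$.
Finally $Z_{\delta_0}>0$ because $L_{\delta_0}>0$.
\end{proof}

\end{document}
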